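# Infinitely many contact zones can accumulate at the tip of an interface crack

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a straight crack between two anisotropic elastic solids with frictionless non-penetration conditions, and determine the behavior of finite-energy solutions at its tip without any assumption on the contact set. For isotropic materials with a non-zero oscillation index we prove Comninou's hypothesis: the crack is always closed near the tip. For an open dense set of anisotropic pairs the hypothesis fails for every solution with unbounded interface traction. For each such pair, a non-empty open set of loads produces infinitely many contact zones. They approach the tip in geometric progression, and the relative length of the $n$-th zone is $\exp(-(c_*+o(1))\sqrt n)$ with an explicit constant $c_*$.

## 1. Introduction.

### 1.1. Formulation of the problem.

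Let $\Omega\subset\mathbb R^2$ be a bounded convex domain containing the origin $\mathcal O$ of the coordinates $(x,y)=(x_1,x_3)$. The parts $\Omega^\pm=\Omega\cap\{\pm y>0\}$ consist of homogeneous elastic materials with positive definite tensors $C^\pm$. They are bonded along the negative $x$-axis and separated by the crack $\Gamma=\Omega\cap\{x\ge0,\ y=0\}$. The displacement $u=(u_1,u_2,u_3)$ does not depend on $x_2$ (generalized plane strain).

We denote by $e(u)$ the strain, by $[u]=u(\cdot,+0)-u(\cdot,-0)$ the jump, and by $\sigma=(\sigma_{13},\sigma_{23},\sigma_{33})$ the traction on the line $y=0$. The energy form is
$$\mathcal E(u,\varphi)=\sum_\pm\int_{\Omega^\pm}C^\pm e(u):e(\varphi)\,dx\,dy .$$
A field $u\in H^1(\Omega\smallsetminus\Gamma)^3$ is *admissible* if $[u_3]\ge0$ on $\Gamma$. A *load* is a function $g\in L^2(\partial\Omega)^3$ orthogonal to the rigid motions. The problem is to find an admissible $u$ such that
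$$\mathcal E(u,\varphi-u)\ge(g,\varphi-u)_{\partial\Omega}\qquad\text{for all admissible }\varphi, \tag{1.1}$$
cf. [10]. By Korn's inequality, the solution exists, is unique up to a rigid motion, and depends continuously on $g$. On $\Gamma$ it satisfies the Signorini conditions
$$\sigma_{13}=\sigma_{23}=0,\qquad [u_3]\ge0,\qquad \sigma_{33}\le0,\qquad \sigma_{33}[u_3]=0. \tag{1.2}$$

A *local solution* is an admissible field in a disc $D_R=\{x^2+y^2<R^2\}$ such that $\mathcal E(u,\varphi-u)\ge0$ for all admissible $\varphi$ equal to $u$ near $\partial D_R$. We call the tip *closed* if $[u_3]=0$ on some interval $(0,\rho)$, and *open* if $[u_3]>0$ on such an interval.

If the faces are simply taken to be traction-free, the solution contains Williams' oscillating terms $x^{1/2\pm i\varepsilon}$ [18], which may make the faces overlap [5]. Comninou [2] proposed to use (1.2) and to look for a solution with a closed tip. For a finite crack between uniformly loaded isotropic half-planes, this solution is known exactly [6]. For general isotropic bodies, convergent expansions were obtained by Itou, Kovtunenko and Tani [8], also with friction, provided that a single contact regime holds near the tip. The scalar analogue of (1.1), which has no oscillations, was treated by Khludnev and Kozlov [9].

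Closed tips between anisotropic materials were studied in [3, 15, 16]. Deng [3] found that their fields may still oscillate, so that neither of the two classical ansätze need be compatible with (1.2). Modified and frictional contact models were considered in [12] and [7]. To our knowledge, two questions have remained open: whether every solution for isotropic materials with $\varepsilon\neq0$ has a closed tip, and what the solution of (1.1) actually does in the general anisotropic case.

The purpose of this paper is to answer both questions. The materials enter through a vector $w=(0,w_2,w_3)$, defined in Section 2.1, with
$$\beta:=|w|=\tanh\pi\varepsilon<1 .$$

$1^\circ$. Unless $[u]$ and $\sigma$ vanish near $\mathcal O$, there is an *order* $\lambda\in\{\frac12,1,\frac32,\dots\}$ such that
$$c|x|^{\lambda-1}\le|[u]'(x)|+|\sigma(x)|\le C|x|^{\lambda-1} \tag{1.3}$$
for small $|x|$, with $c>0$ (Theorem 3.2).

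$2^\circ$. If $w_2=0$, the tip is open or closed. If $w_2\ne0=w_3$, it is always closed (Theorem 3.4). The latter case includes all isotropic pairs with $\varepsilon\ne0$.

$3^\circ$. The pairs with $w_2w_3\ne0$ form an open dense set. For them, a solution with unbounded traction ($\lambda=\frac12$) never has a closed tip. Instead,
$$[u_3](x)=c\sqrt x\,\big(A+\operatorname{Re}(Bx^{i\varepsilon})+o(1)\big),\qquad A>0,\quad A\ge|B|,$$
where $c>0$ is a material constant (Theorem 3.5).

$4^\circ$. If $w_2w_3\ne0$, then for a non-empty open set of loads we have $A=|B|$, and the contact set near the tip is a *cascade* of disjoint intervals $[x_n^-,x_n^+]$ (Theorems 4.4 and 4.5). As $n\to\infty$,
$$x_n^\pm=(x_*+o(1))\,e^{-2\pi n/\varepsilon},\qquad \ln\frac{x_n^+-x_n^-}{x_n^+}=-(c_*+o(1))\sqrt n , \tag{1.4}$$
where $x_*>0$ depends on the load and
$$c_*^2=2\,\frac{w_3^2(1-\beta^2)+w_2^2(1+4\varepsilon^2)^{-1}}{w_3^2(1-\beta^2)+w_2^2}. \tag{1.5}$$

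We use two classical devices. The analytic continuation of the square of a complex potential is due to Lewy [13], and was applied to plane elasticity by Kinderlehrer [11]. The integrals of Section 3.3 are a form of the weight function method [1, 14].

## 2. Known facts and reductions.

### 2.1. The bimaterial matrix.

Consider the decaying fields $e^{ix}\phi(y)$ with a prescribed jump $\phi(+0)-\phi(-0)\in\mathbb C^3$. Their least energy per unit length is a positive definite Hermitian form in the jump. We write its matrix as $M+iN_0$, with $M$ real symmetric and $N_0$ real antisymmetric. Up to conventions, it is the inverse of Suo's matrix $H$ [17], and it depends analytically on $C^\pm$.

Let $\Lambda$ be the operator with symbol $|\xi|$. By the Fourier transform, every compactly supported $\mathbf v\in H^{1/2}(\mathbb R)^3$ is the jump of a finite-energy field $\mathcal P\mathbf v$ such that
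$$\mathcal E(\mathcal P\mathbf v,\varphi)=\langle M\Lambda \mathbf v+N_0\mathbf v',[\varphi]\rangle \tag{2.1}$$
for all $\varphi\in H^1(\{y\neq0\})^3$ with bounded support.

Choose a real matrix $S$ such that $S^\top MS=I$ and $(S^{-1}\mathbf v)_3$ is a positive multiple of $\mathbf v_3$. Then $N=S^\top N_0S$ acts by $NV=w\times V$ for some $w\in\mathbb R^3$, and $\beta=|w|<1$ because $I+iN>0$. After a rotation about the third axis,
$$w=(0,w_2,w_3)=\beta\hat w,\quad \hat w=(0,\sin\alpha,\cos\alpha),\quad NV=(w_2V_3-w_3V_2,\ w_3V_1,\ -w_2V_1). \tag{2.2}$$
In the original variables, $w_3\ne0$ means $(N_0)_{12}\ne0$, and $w_2\ne0$ means $N_0M^{-1}e_3\ne0$. We also put $\zeta(V)=V_3\sin\alpha-V_2\cos\alpha+iV_1$. Then
$$\hat w\cdot NV=0,\qquad \zeta(NV)=i\beta\zeta(V),\qquad V_3=\cos\alpha\,(\hat w\cdot V)+\sin\alpha\operatorname{Re}\zeta(V). \tag{2.3}$$

If $x_2=0$ is a symmetry plane of both materials, then $u_2$ decouples and $w_3=0$. For isotropic materials, $\beta$ is the modulus of the second Dundurs parameter.

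**Lemma 2.1.** *The pairs $C^\pm$ with $w_2w_3\neq0$ form an open dense set.*

*Proof.* The set of all pairs is connected, so by analyticity one example suffices. Take an isotropic pair with $\beta\ne0$, so that $(N_0)_{13}\ne0$, and substitute $(u_1,u_2,u_3+cu_2)$ for $u$ in its energy. This replaces $e_{33}$ by $e_{33}+2ce_{23}$ and $e_{13}$ by $e_{13}+ce_{12}$, and hence defines new positive definite tensors. The new entry $(N_0)_{12}$ equals $c$ times the old entry $(N_0)_{13}$. The condition $w_2\ne0$ persists for small $c$. $\boxtimes$

### 2.2. Reduction to a harmonic vector function.

In the upper half-disc $D_R^+$ we introduce the symmetric form
$$\mathcal B(U,\Phi)=\int\big(\nabla U:\nabla\Phi+U_x\cdot N\Phi_y+\Phi_x\cdot NU_y\big)\,dx\,dy .$$
It satisfies $\mathcal B(U,U)\ge(1-\beta)\|\nabla U\|_{L^2}^2$. If $U$ is harmonic and $\Phi$ vanishes near the arc, then $\mathcal B(U,\Phi)=\langle\mathcal NU,\Phi\rangle$, where $\mathcal NU=(-U_y+NU_x)|_{y=0}$.

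The *model problem* is to find $U\in H^1(D_R^+)^3$, with trace $V$ on $y=0$, such that $V=0$ for $x<0$, $V_3\ge0$ for $x>0$, and
$$\mathcal B(U,\Phi-U)\ge0 \tag{2.4}$$
for all $\Phi$ which obey the same constraints and equal $U$ near the arc. Its solutions are harmonic, and for $x>0$
$$\mathcal NU=pe_3,\qquad v:=V_3\ge0,\qquad p\ge0,\qquad pv=0. \tag{2.5}$$
At this stage $p$ is a measure and (2.5) is understood weakly.

**Lemma 2.2.** *There is $R'>0$ such that every local solution $u$ in $D_R$ determines a solution $U$ of (2.4) in $D_{R'}^+$ with*
$$V=S^{-1}[u],\qquad \mathcal NU=-S^\top\sigma. \tag{2.6}$$
*The map $u\mapsto U$ is continuous in $H^1$. Conversely, every solution of (2.4) satisfies (2.6) near $\mathcal O$ for some local solution $u$.*

*Proof.* Let $\chi\in C_c^\infty(-R,R)$ equal $1$ on $[-R/2,R/2]$. By (2.1), $u^0=u-\mathcal P(\chi[u])$ solves the perfectly bonded problem in $D_{R/2}$. The coefficients do not depend on $x$, so iterating the Caccioppoli inequality gives
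$$\|\partial_x^ku^0\|_{H^1(D_{R/4})}\le C^{k+1}k!\,\|u^0\|_{H^1(D_{R/2})}.$$
Hence the traction $\sigma^0$ of $u^0$ extends holomorphically, with a bound, to a fixed disc. Let $\Theta'=S^\top\sigma^0$ and $\Theta(0)=0$. Define $U$ as the Poisson extension of $\chi S^{-1}[u]$ plus $\operatorname{Im}\Theta(x+iy)$. Then (2.6) holds, and (2.4) follows because $\mathcal E(u,\varphi)=-\langle\sigma,[\varphi]\rangle$ for $\varphi$ vanishing near the circle.

Conversely, $U$ differs near $\mathcal O$ from the Poisson extension of $\chi V$ by a harmonic function with zero trace. The normal derivative of this function is analytic. It therefore suffices to add to $\mathcal P(\chi SV)$ a field with zero displacement and a prescribed analytic traction on $y=0$. The Cauchy–Kovalevskaya theorem provides such a field on each side. $\boxtimes$

Thus $v$ and $p$ are positive multiples of the opening and the contact pressure. After a dilation, we work with (2.4) in $D_1^+$ and write $z=x+iy$.

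### 2.3. The linear problem.

This subsection and the next contain the classical linear theory, cf. [4, 17], in the form we need.

**Lemma 2.3.** *Let $\beta'=\tanh\pi\varepsilon'$ and $\mu'=\frac12+i\varepsilon'$. Let $W$ be a complex harmonic function with $\nabla W\in L^2(D_R^+)$ such that, on $y=0$,*
$$W_x=0\quad(x<0),\qquad -W_y+i\beta'W_x=0\quad(x>0).$$
*Then $W_x(x,0)=x^{\mu'-1}c(x)$ for $x>0$, where $c$ is holomorphic in $D_R$. The map $\nabla W\mapsto c$ is linear, continuous and injective.*

*If instead $W$ is defined in the half-plane and $|\nabla W|\le C|z|^{\lambda-1}$ with $\lambda>0$, then $c$ is a multiple of $z^{\lambda-1/2}$. In particular, $c=0$ unless $\lambda-\frac12$ is an integer.*

*Proof.* Put $\Psi(z)=(W_x-iW_y)(z)$ for $y>0$ and $\Psi(z)=-(W_x+iW_y)(\bar z)$ for $y<0$. The first condition makes $\Psi$ holomorphic across the negative axis. The second reads $\Psi(x-i0)=-e^{-2\pi\varepsilon'}\Psi(x+i0)$. Hence $z^{1-\mu'}\Psi$, with $0<\arg z<2\pi$, is holomorphic in the punctured disc. The singularity at $0$ is removable since $\Psi\in L^2$. Finally, $2W_x(x,0)=(1+e^{-2\pi\varepsilon'})\Psi(x+i0)$, and all the assertions follow. $\boxtimes$

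The solution with trace $x_+^{\mu'}$ is $|z|^{\mu'}\sin(\mu'(\pi-\arg z))/\sin\pi\mu'$.

### 2.4. The Green function.

Let $\mathcal H_0$ be the completion of $C_c^\infty(0,\infty)$ in the norm $\|\Lambda^{1/2}\cdot\|_{L^2(\mathbb R)}$, and let $\mathcal H$ be the space of real vector functions with components in $\mathcal H_0$. We identify $W\in\mathcal H$ with its harmonic extension and put $\|W\|^2=\mathcal B(W,W)$, integrating over the half-plane. By Hardy's inequality, $\mathcal H\subset H^1(D_1^+)^3$ continuously.

Let $\mu=\frac12+i\varepsilon$. The Riemann–Liouville integral $I^\mu$, with symbol $(i\xi)^{-\mu}$, is an isomorphism $L^2(\mathbb R_+)\to\mathcal H_0$. Moreover,
$$|(i\xi)^\mu|^2=\cosh(\pi\varepsilon)\,(|\xi|-\beta\xi).$$
The inverse of $\Lambda+i\beta\partial_x$ on $\mathcal H_0$ is therefore $\cosh(\pi\varepsilon)I^\mu(I^\mu)^*$. Since $|\Gamma(\mu)|^2=\pi/\cosh\pi\varepsilon$, its kernel is
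$$G_\varepsilon(x,r)=\frac{\cosh^2\pi\varepsilon}{\pi}\int_0^{\min(x,r)}(x-s)^{\mu-1}(r-s)^{-\mu}\,ds .$$
This kernel is Hermitian and homogeneous of degree zero, and
$$
\begin{aligned}
G_\varepsilon(x,1)&=\sum_{j\ge0}c_jx^{\mu+j}\quad(x<1),\qquad c_0=\frac{\cosh^2\pi\varepsilon}{\pi\mu},\\
G_\varepsilon(x,1)&=\frac{\cosh^2\pi\varepsilon}{\pi}\ln\frac1{|x-1|}+O(1)\quad(x\to1).
\end{aligned}\tag{2.7}
$$

Suppose $p$ has bounded support and $|p|\le Cx^{-1/2}$. Let $W[p]\in\mathcal H$ solve $\mathcal B(W[p],\Phi)=\int p\Phi_3\,dx$ for all $\Phi\in\mathcal H$. By (2.3), its trace is given by
$$\hat w\cdot W[p]=\cos\alpha\;G_0p,\qquad \zeta(W[p])=\sin\alpha\;G_\varepsilon p. \tag{2.8}$$

## 3. The order of a solution and its main asymptotic term.

### 3.1. The Hopf differential.

For a solution of (2.4), the functions
$$F=U_x-iU_y,\qquad Q=F_1^2+F_2^2+F_3^2$$
are holomorphic in $D_1^+$. The vector $F$ extends by reflection across the negative axis. It is purely imaginary there, so that
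$$|F(x)|^2=|Q(x)|,\qquad x<0. \tag{3.1}$$

**Lemma 3.1.** *The function $Q$ extends holomorphically to $D_1\smallsetminus\mathcal O$, is real on the real axis, and has at most a simple pole at $\mathcal O$.*

*Proof.* Let $X\in C_c^\infty(D_1\smallsetminus\mathcal O;\mathbb C)$ be real on the real axis. Composition with the flow of $X$ preserves the constraints. It also preserves $\int U_x\cdot NU_y$, which is the integral of a 2-form. Since $U$ minimizes $\mathcal B$, the Dirichlet integral is stationary, that is, $\operatorname{Re}\int_{D_1^+}Q\,\bar\partial X=0$.

It follows that the extension $Q(\bar z)=\overline{Q(z)}$ is weakly holomorphic in the punctured disc. It belongs to $L^1(D_1)$, which allows at most a simple pole. $\boxtimes$

If $Q\equiv0$, then $U\equiv0$ by (3.1). Otherwise we define the order $\lambda\in\{\frac12,1,\frac32,\dots\}$ by
$$Q(z)=cz^{2\lambda-2}(1+O(z)),\qquad c\ne0. \tag{3.2}$$

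### 3.2. Two-sided estimates.

Put $Z=(I+iN)F$, so that $\operatorname{Im}Z=\mathcal NU$ on the real axis. By (2.5), $Z_1$ and $Z_2$ extend by reflection across the crack and are real on it. The matrix $J=(I+N^2)^{-1}$ is real, symmetric and positive definite. Completing the square, we get
$$Q=Z^\top JZ=J_{33}h^2+Q_0(Z_1,Z_2),\qquad h=(JZ)_3/J_{33}, \tag{3.3}$$
with a real quadratic form $Q_0$. Hence $\omega:=h^2$ extends holomorphically across $(0,1)$ and is real there. It follows that $h$ is continuous up to $(0,1)$. The same is true of $F$, which is a linear function of $(Z_1,Z_2,h)$.

On the crack, $F=(I-iN)JZ$ gives $V'=J\operatorname{Re}Z+pNJe_3$. The matrix $NJ$ is antisymmetric, so
$$h=v'/J_{33}+ip,\qquad \omega=(v'/J_{33})^2-p^2,\qquad 0<x<1. \tag{3.4}$$
Since $v'=0$ at every zero of $v\geq 0$, we conclude that
$$\omega<0\ \Leftrightarrow\ p>0\ \Rightarrow\ v=0,\qquad\qquad \omega>0\ \Rightarrow\ v>0. \tag{3.5}$$

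For $j=1,2$, consider $z^{1-\lambda}Z_j$ in $D_{1/2}$ slit along the negative axis. By (3.1) and (3.2), it is bounded on both sides of the slit, and it is also bounded on the circle. The mean value inequality, applied to the reflected $L^2$-functions, gives $|Z_j|\le C/|z|$. The Phragmén–Lindelöf principle now yields $|Z_j|\le C|z|^{\lambda-1}$. By (3.3), $h$ obeys the same bound. On the other hand, $|F|^2\ge|Q|$. We have obtained the following result.

**Theorem 3.2.** *Every solution $U\not\equiv0$ of (2.4) satisfies*
$$c|z|^{\lambda-1}\le|F(z)|\le C|z|^{\lambda-1} \tag{3.6}$$
*near $\mathcal O$ in the closed upper half-plane, with $c>0$. In particular, (1.3) holds, $p=O(x^{\lambda-1})$ and $V=O(x^\lambda)$.*

The last estimate uses $V(+0)=0$, which holds because an $H^{1/2}$-function has no jumps.

### 3.3. Flux integrals.

**Lemma 3.3.** *Let $U\not\equiv0$.*

*(a) If $\lambda$ is an integer, or if $w_2\ne0=w_3$, then $\int_0^{1/2}x^{-\lambda-1}v\,dx<\infty$.*

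*(b) If $\lambda$ is not an integer and $w_3\ne0$, then $\int_0^{1/2}x^{-\lambda}p\,dx<\infty$.*

*Proof.* Integrate $z^{-\lambda}F$ over the boundary of the half-annulus $\{\rho<|z|<\frac12,\ y>0\}$. By (3.6), the arcs contribute $O(1)$ as $\rho\to0$. On the negative axis the integrand is imaginary for integer $\lambda$ and real otherwise. Therefore
$$\int_\rho^{1/2}x^{-\lambda}\operatorname{Re}F\,dx=O(1)\quad(\lambda\in\mathbb N),\qquad \int_\rho^{1/2}x^{-\lambda}\operatorname{Im}F\,dx=O(1)\quad(\lambda\notin\mathbb N).$$
On the crack, $\operatorname{Im}(\hat w\cdot F)=p\cos\alpha$, and (b) follows from $p\ge0$.

Furthermore, $\operatorname{Re}F_3=v'$, and $\operatorname{Im}F_1=-w_2v'$ when $w_3=0$. In both cases of (a) we get $\int_\rho^{1/2}x^{-\lambda}v'\,dx=O(1)$. It remains to integrate by parts and use $0\le v\le Cx^\lambda$. $\boxtimes$

We shall also use the rescaled functions $F^\rho(z)=\rho^{1-\lambda}F(\rho z)$. By (3.6), every sequence $\rho\to0$ has a subsequence converging to a *blow-up* $F^\infty$, which satisfies (3.6) in the whole open half-plane. Along this subsequence, $V^\rho$ converges locally uniformly, $p^\rho$ converges locally weakly, and $\omega^\rho$ converges locally uniformly in a complex neighborhood of $\mathbb R_+$. The linear boundary conditions and the first identity in (3.4) pass to the limit.

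### 3.4. Closed tips.

**Theorem 3.4.** *If $w_2=0$, the tip is either open or closed. If $w_2\ne0=w_3$, the tip is closed for every solution. For arbitrary materials, the tip is closed whenever $\lambda$ is an integer.*

*Proof.* Let $w_2=0$. By (2.2), $(0,0,U_3)$ is itself a solution, and for it $\omega=Q$. Either this solution vanishes, or $\omega$ has a constant sign on some interval $(0,\rho)$. The first claim follows from (3.5).

If $w_2\ne0=w_3$, then $(U_1,0,U_3)$ is a solution. In this case we may therefore assume $U_2=0$ and $U\not\equiv0$.

Lemma 3.3(a) now applies in both remaining cases, so every blow-up has $v^\infty=0$. Reflection and (3.6) give $F_3^\infty=icz^{\lambda-1}$ with $c\in\mathbb R$, where $c=0$ unless $\lambda$ is an integer. By (2.2), $U_1^\infty+iU_2^\infty$ satisfies the conditions of Lemma 2.3 with $\beta'=w_3$.

If $\lambda$ is an integer, then $F_1^\infty=F_2^\infty=0$. Hence $c\ne0$ and $p^\infty=cx^{\lambda-1}$.

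Otherwise $w_2\ne0=w_3$ and $F_2^\infty=F_3^\infty=0$. Hence $(V_1^\infty)'=c'x^{\lambda-1}$ with $c'\ne0$, and $p^\infty=-w_2c'x^{\lambda-1}$.

In either case $\omega^\infty(1)=-p^\infty(1)^2<0$. As this holds for every blow-up, $\omega(\rho)<0$ for all small $\rho$, and (3.5) completes the proof. $\boxtimes$

Near a closed tip, Lemma 2.3 and the odd reflection of $U_3$ give
$$V_1+iV_2=x^{1/2+i\varepsilon'}c(x),\qquad p=p_0(x)-w_2V_1'(x),\qquad \tanh\pi\varepsilon'=w_3,$$
with $c$ and $p_0$ analytic at $0$. For $w_3=0$ this is Comninou's non-oscillating expansion, which is thus valid for every solution when $w_2\ne0$.

### 3.5. Generic materials.

Let $w_2w_3\ne0$. Fix $\chi\in C_c^\infty(D_1)$ with $0\le\chi\le1$ and $\chi=1$ on $D_{1/2}$. The difference $U-W[\chi p]$ solves the homogeneous linear problem in $D_{1/2}^+$. By (2.3), (2.8) and Lemma 2.3, for $0<x<\frac12$,
$$\hat w\cdot V=x^{1/2}a(x)+\cos\alpha\;G_0(\chi p),\qquad \zeta(V)=x^\mu b(x)+\sin\alpha\;G_\varepsilon(\chi p), \tag{3.7}$$
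where $a$ and $b$ are holomorphic in $D_{1/2}$. Since
$$\int\chi p\,\Phi_3\,dx=\mathcal B(U,\chi\Phi_3e_3),\qquad\Phi\in\mathcal H, \tag{3.8}$$
the functions $W[\chi p]$, $a$ and $b$ are obtained from $U\in H^1(D_1^+)^3$ by continuous linear operations.

**Theorem 3.5.** *Let $w_2w_3\ne0$ and let $\lambda$ be non-integer. Then*
$$v(x)=x^\lambda\big(A+\operatorname{Re}(Bx^{i\varepsilon})+o(1)\big),\qquad A>0,\quad A\ge|B|. \tag{3.9}$$
*In particular, the tip is not closed. It is open if $A>|B|$.*

*Proof.* Put $l=\lambda-\frac12$ and
$$K(\tau)=\tau^{-\lambda}\Big(G_\varepsilon(\tau,1)-\sum_{j\le l}c_j\tau^{\mu+j}\Big).$$
By (2.7), $K$ tends to zero as $\tau\to0$ and is bounded except for a logarithmic singularity at $\tau=1$. We claim that
$$\int K(x/r)\,r^{-\lambda}\chi p\,dr\to0\qquad\text{as }x\to0 .$$
For $r\notin[x/2,2x]$, use Lemma 3.3(b) and dominated convergence. For $r\in[x/2,2x]$, the function $r^{1-\lambda}p$ is bounded and its integral against $dr/r$ tends to zero, so the Cauchy–Schwarz inequality applies.

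By (3.7), $\zeta(V)$ is therefore $x^\mu$ times a polynomial of degree at most $l$, up to $o(x^\lambda)$. The lower coefficients vanish because $V=O(x^\lambda)$. The same argument applies to $G_0$, and we get
$$\hat w\cdot V=a_*x^\lambda+o(x^\lambda),\qquad \zeta(V)=b_*x^{\lambda+i\varepsilon}+o(x^\lambda).$$
This gives the expansion (3.9) with $A=a_*\cos\alpha$ and $B=b_*\sin\alpha$. The inequality $A\ge|B|$ follows from $v\ge0$.

If $A=0$, then $a_*=b_*=0$. Every blow-up then has $V^\infty=0$, and $p^\infty=0$ by Lemma 3.3(b). Thus $F^\infty=0$, contrary to (3.6). $\boxtimes$

## 4. The cascade of contact zones.

Throughout this section $w_2w_3\ne0$, and $L=2\pi/\varepsilon$.

### 4.1. Formal asymptotics.

The following picture only serves as a guide to the proofs. In the variable $t=-\ln x$, the normalized opening of the linear theory is $A+\operatorname{Re}(Be^{-i\varepsilon t})$. If the deficit $d=|B|-A$ is small and positive, the faces overlap once in each period $L$.

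Such an overlap is removed by a Hertzian contact with force $P$ of order $d/|\ln d|$ and width of order $\sqrt P$. This force changes the intensity factors seen closer to the tip and lowers the deficit by a multiple of $P$. Since $P\ll d$, most of the deficit survives, and another contact is needed in the next period. The recursion $d_{n+1}=d_n-c\,d_n/|\ln d_n|$ makes $|\ln d_n|$ grow like $\sqrt n$.

### 4.2. Running intensity factors.

Set
$$f(t)=e^{t/2}v(e^{-t}),\qquad q(s)=e^{-s/2}(\chi p)(e^{-s}).$$
Then $f,q\ge0$ and $fq=0$. The function $q$ is bounded and integrable on $\mathbb R_+$, by Theorem 3.2 and Lemma 3.3(b). For $t\ge2$, formulas (2.3) and (3.7) give
$$f(t)=a(0)\cos\alpha+\operatorname{Re}\big(b(0)e^{-i\varepsilon t}\big)\sin\alpha+\int_0^\infty k(t-s)q(s)\,ds+O(\eta e^{-t}), \tag{4.1}$$
where
$$\eta=\max_{|z|\le1/4}(|a'|+|b'|),\qquad k(\tau)=e^{\tau/2}\big(\cos^2\!\alpha\;G_0+\sin^2\!\alpha\operatorname{Re}G_\varepsilon\big)(e^{-\tau},1).$$
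By (2.7),
$$
k(\tau)=\begin{cases}
\kappa_0+\operatorname{Re}(\kappa_1e^{-i\varepsilon\tau})+O(e^{-\tau}),&\tau\ge1,\\
\kappa\ln(1/|\tau|)+O(1),&|\tau|\le1,\\
O(e^{\tau}),&\tau\le-1,
\end{cases}\tag{4.2}
$$
with
$$\kappa_0=\frac{2\cos^2\alpha}\pi,\qquad \kappa_1=\frac{\sin^2\!\alpha\,\cosh^2\pi\varepsilon}{\pi\mu},\qquad \kappa=\frac{\cos^2\alpha+\sin^2\!\alpha\,\cosh^2\pi\varepsilon}{\pi}.$$
Put $\gamma=\kappa_0+\operatorname{Re}\kappa_1>0$. Since $\operatorname{Re}\mu^{-1}=2/(1+4\varepsilon^2)$ and $\cosh^2\pi\varepsilon=(1-\beta^2)^{-1}$, the constant (1.5) is $c_*^2=\gamma/\kappa$.

For $T\ge2$ we define the running intensity factors and their deficit,
$$A_T=a(0)\cos\alpha+\kappa_0\int_0^Tq\,ds,\qquad B_T=b(0)\sin\alpha+\kappa_1\int_0^Te^{i\varepsilon s}q\,ds,\qquad d_T=|B_T|-A_T,$$
and three measures of the contact force,
$$m_T=\eta e^{-T}+\int_0^Te^{s-T}q\,ds,\qquad P_T=\int_T^{T+L}q\,ds,\qquad Y_T=\int_T^\infty e^{T-s}q\,ds .$$

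The factor $A_T$ is non-decreasing, $m_T\to0$, and $(A_T,B_T)$ has a limit $(A_\infty,B_\infty)$. The argument of Theorem 3.5, with $l=0$, shows that $f(t)=A_\infty+\operatorname{Re}(B_\infty e^{-i\varepsilon t})+o(1)$. Hence
$$\lim_{T\to\infty}d_T\le0 . \tag{4.3}$$
Moreover, $A_\infty>0$ exactly when $\lambda=\frac12$, and then $(A_\infty,B_\infty)=(A,B)$.

Write $B_T=-|B_T|e^{i\theta_T}$ and $H_T(t)=|B_T|(1-\cos(\varepsilon t-\theta_T))$. Let $\tilde k(\tau)=k(\tau)-\kappa_0-\operatorname{Re}(\kappa_1e^{-i\varepsilon\tau})$. Then (4.1) becomes
$$f(t)=H_T(t)-d_T+\int_0^T\tilde k(t-s)q\,ds+\int_T^\infty k(t-s)q\,ds+O(\eta e^{-t}). \tag{4.4}$$
The logarithmic singularity of $k$ is positive, so $\tilde k(\tau)\ge-Ce^{-\tau}$ for all $\tau>0$. Consequently,
$$f(t)\ge H_T(t)-d_T-C_0m_T+\int_T^\infty k(t-s)q\,ds,\qquad t\ge T, \tag{4.5}$$
where $C_0$ depends only on $w$.

### 4.3. Estimates over one period.

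In this subsection all constants depend only on $w$.

**Lemma 4.1.** *For $T\ge0$, $\theta\in\mathbb R$ and small $\delta>0$ there is a non-negative $\psi\in\mathcal H_0$ such that*
$$\|\psi e_3\|\le Ce^{-T/2}|\ln\delta|^{-1/2}$$
*and $\psi(x)\ge\sqrt x$ at all points $x=e^{-t}$ with $t\ge T$ and $1-\cos(\varepsilon t-\theta)\le\delta$.*

*Proof.* These points are covered by the discs $|z-r_j|\le C\sqrt\delta\,r_j$, where $r_j=r_0e^{-jL}$, $j\ge0$, and $r_0\le Ce^{-T}$. Let $\psi_j$ be the logarithmic cut-off function which equals $1$ on the $j$-th disc and vanishes for $|z-r_j|\ge r_j/2$. Its Dirichlet integral is $O(|\ln\delta|^{-1})$. Take for $\psi$ the trace of $\sum_j2\sqrt{r_j}\,\psi_j$. $\boxtimes$

**Lemma 4.2.** *Let $T\ge2$ and $|B_T|\ge1$, and let $\delta=\max(d_T,0)+C_0m_T$ be sufficiently small. Then*
$$P_T+Y_T\le C\delta|\ln\delta|^{-1/2}. \tag{4.6}$$
*Every zero of $f$ in $[T,T+L]$ lies within distance $C\sqrt\delta$ of a zero of $H_T$. Moreover,*
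$$d_{T+L}=d_T-\big(\gamma+O(\sqrt\delta)\big)P_T,\qquad m_{T+L}\le e^{-L}m_T+P_T. \tag{4.7}$$

*Proof.* Let $p_T$ be the restriction of $p$ to $(0,e^{-T})$, and let $W=W[p_T]$. The integral in (4.5) equals $x^{-1/2}W_3(x)$ at $x=e^{-t}$. Multiply (4.5) by $\sqrt x\,p_T$ and integrate. Since $pv=0$, we obtain
$$\|W\|^2=\int p_TW_3\,dx\le\int p_T\sqrt x\,(\delta-H_T)\,dx .$$
If $\delta=0$, then $p_T=0$. Otherwise take $\psi$ from Lemma 4.1 with $\theta=\theta_T$. The right-hand side is at most
$$\delta\int p_T\psi\,dx=\delta\,\mathcal B(W,\psi e_3)\le\delta\|W\|\,\|\psi e_3\| .$$
Hence $\|W\|\le Ce^{-T/2}\delta|\ln\delta|^{-1/2}$.

By scaling, there is $\psi_0\in\mathcal H_0$ equal to $\sqrt x$ on $(0,e^{-T})$ with $\|\psi_0e_3\|\le Ce^{-T/2}$. Thus
$$Y_T=e^T\int\sqrt x\,p_T\,dx=e^T\mathcal B(W,\psi_0e_3)\le C\delta|\ln\delta|^{-1/2}.$$
Together with $P_T\le e^LY_T$, this proves (4.6).

By (4.2), $k(\tau)\ge-Ce^\tau$ for $\tau\le L$. So (4.5) gives $f\ge H_T-\delta-CY_T$ on $[T,T+L]$. At a zero of $f$ we therefore have $H_T\le C\delta$, which locates the zeros.

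It follows that $e^{i\varepsilon s}=e^{i\theta_T}+O(\sqrt\delta)$ wherever $q(s)>0$ in $[T,T+L]$. Hence
$$B_{T+L}=-e^{i\theta_T}\big(|B_T|-\kappa_1P_T+O(\sqrt\delta\,P_T)\big),\qquad A_{T+L}=A_T+\kappa_0P_T .$$
As $|B_T|\ge1$ and $P_T\le C\delta$, the first relation in (4.7) follows. The second is immediate from the definition of $m_T$. $\boxtimes$

**Lemma 4.3.** *There is $\delta_0>0$ with the following property. Suppose that, for some $T\ge2$,*
$$A_T>1,\qquad m_T<d_T<\delta_0 . \tag{4.8}$$
*Then $\lambda=\frac12$ and $A=|B|$. Moreover, $d_{T'}>0$ for all large $T'$, and $m_{T'}=o(d_{T'})$ as $T'\to\infty$.*

*Proof.* Under (4.8), Lemma 4.2 applies with $\delta\le(1+C_0)d_T$. It gives $P_T\le\vartheta d_T$ with $\vartheta=C|\ln d_T|^{-1/2}$, and
$$(1-2\gamma\vartheta)d_T\le d_{T+L}\le d_T,\qquad \frac{m_{T+L}}{d_{T+L}}\le\frac{e^{-L}m_T/d_T+\vartheta}{1-2\gamma\vartheta}. \tag{4.9}$$
For small $\delta_0$, condition (4.8) thus holds at $T+L$, and by induction at all $T+nL$. In particular $A_\infty>1$, so $\lambda=\frac12$.

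The deficits $d_{T+nL}$ are positive, so by (4.3) they tend to zero and $A=|B|$. Hence $\vartheta\to0$ along this sequence, and (4.9) shows that $m_{T+nL}/d_{T+nL}\to0$.

Between $T+nL$ and $T+(n+1)L$, the deficit changes by at most $CP_{T+nL}$, and $m$ increases by at most $P_{T+nL}$. Since $P_{T+nL}=o(d_{T+nL})$, the conclusion holds for all large $T'$. $\boxtimes$

### 4.4. Justification of the asymptotics.

Assume (4.8), and choose the phases so that $\theta_T\to\theta_\infty$. For large $n$ put
$$T_n=\varepsilon^{-1}\big(\theta_\infty+(2n-1)\pi\big),\qquad t_n=\varepsilon^{-1}\big(\theta_{T_n}+2n\pi\big),$$
and abbreviate the subscript $T_n$ to $n$. Then $T_{n+1}=T_n+L$, the point $t_n$ is the zero of $H_n$ in $[T_n,T_{n+1}]$, and $t_n-T_n\to L/2$.

By Lemmas 4.2 and 4.3, $m_n+Y_n=o(d_n)$, and all zeros of $f$ in $[T_n,T_{n+1}]$ satisfy $|t-t_n|\le C\sqrt{d_n}$. For $|t-t_n|\le L/4$, formulas (4.2) and (4.4) give
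$$f(t)=H_n(t)-d_n+\kappa\int_{T_n}^{T_{n+1}}\ln\frac1{|t-s|}\,q(s)\,ds+o(d_n). \tag{4.10}$$

$1^\circ$. *The forces.* If $P_n>0$, we evaluate (4.10) at a zero of $f$ and obtain
$$\kappa P_n\ln\frac1{C\sqrt{d_n}}\le(1+o(1))\,d_n .$$
For the opposite inequality, average (4.10) over $|t-t_n|\le\varrho_n:=\sqrt{d_n}/|\ln d_n|$. On this interval $f\ge0$ and $H_n=o(d_n)$. The average of $\ln(1/|t-s|)$ is at most $1+\ln(1/\varrho_n)$ for every $s$. Hence
$$\kappa P_n\big(1+\ln(1/\varrho_n)\big)\ge(1-o(1))\,d_n .$$
So $P_n>0$ for large $n$, and
$$P_n=(1+o(1))\frac{2d_n}{\kappa|\ln d_n|}.$$
Inserting this into (4.7), we get
$$|\ln d_{n+1}|-|\ln d_n|=\frac{2\gamma+o(1)}{\kappa|\ln d_n|}.$$
Thus $|\ln d_{n+1}|^2-|\ln d_n|^2\to4\gamma/\kappa=4c_*^2$, and consequently
$$\ln P_n=-(2c_*+o(1))\sqrt n. \tag{4.11}$$
Together with $p=O(x^{-1/2})$, this implies
$$\int_0^xp\,dr=x^{1/2+o(1)}. \tag{4.12}$$

$2^\circ$. *The zones.* Rescale by $\rho_n=e^{-t_n}$. By (3.9) and Lemma 3.3(b), every blow-up along this sequence has
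$$v^\infty=A\sqrt x\,\big(1-\cos(\varepsilon\ln x)\big),\qquad p^\infty=0 .$$
By (3.4), $\omega^{\rho_n}$ therefore converges near $z=1$ to $((v^\infty)'/J_{33})^2$, which has a zero of order exactly two at $1$. By Hurwitz's theorem, $\omega^{\rho_n}$ has exactly two zeros $z_n^\pm$ in a small fixed disc about $1$, and $z_n^\pm\to1$.

The function $\omega^{\rho_n}$ is positive at the ends of the real diameter of this disc. It is negative somewhere between them, because $P_n>0$. So its zeros are real and distinct. By (3.5), the contact set in the $n$-th period is precisely the interval $[x_n^-,x_n^+]$ with $x_n^\pm=\rho_nz_n^\pm$.

On $[z_n^-,z_n^+]$, the pressure $p^{\rho_n}=(-\omega^{\rho_n})^{1/2}$ is comparable to $((x-z_n^-)(z_n^+-x))^{1/2}$, uniformly in $n$. Hence $P_n$ is comparable to $(z_n^+-z_n^-)^2$. Now (4.11) yields (1.4) with $x_*=e^{-\theta_\infty/\varepsilon}$.

$3^\circ$. *The remaining case.* Consider any solution with $\lambda=\frac12$ and $A=|B|$. Multiplying it by a positive constant, we may assume $A=2$. Then $A_T\to2$ and $d_T\to0$. If (4.8) fails for all $T$, then $d_T\le m_T$ for all large $T$. In this case Lemma 4.2 gives
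$$P_T=o(m_T),\qquad m_{T+L}\le(e^{-L}+o(1))\,m_T .$$
Thus $P_T=O(e^{-(1-\nu)T})$ for every $\nu>0$, and so
$$\int_0^xp\,dr=O(x^{3/2-\nu})\qquad\text{for every }\nu>0. \tag{4.13}$$
This is incompatible with (4.12). We summarize the outcome.

**Theorem 4.4.** *Let $w_2w_3\ne0$. For a local solution whose traction is unbounded near the tip, exactly one of the following holds.*

*(i) $A>|B|$, and the tip is open.*

*(ii) $A=|B|$, the contact force satisfies (4.12), and the contact set near the tip consists of infinitely many intervals with the asymptotics (1.4), (1.5).*

*(iii) $A=|B|$, and the contact force satisfies (4.13).*

*Case (ii) occurs if and only if some positive multiple of the solution satisfies (4.8) for some $T$.*

### 4.5. Existence and stability of cascades.

**Theorem 4.5.** *Let $w_2w_3\ne0$. The loads $g$ for which the solution of (1.1) belongs to case (ii) form a non-empty open subset of the space of loads.*

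*Proof.* *Openness.* Let $U^j\to U$ in $H^1(D_1^+)^3$, all of them being solutions. By Section 3.5, the quantities $a(0)$, $b(0)$ and $\eta$ converge. The non-negative pressures converge as distributions on $(0,1)$, hence locally weakly as measures, and their limit has no atoms. So $A_T$, $B_T$ and $m_T$ converge for fixed $T$. The inequalities (4.8) are strict, and openness follows from Lemma 2.2 and the continuous dependence of $u$ on $g$.

*Existence.* For small $\delta>0$, let $U^\delta$ be the solution of the linear traction-free problem from Section 2.3 with
$$\hat w\cdot V^\delta=\frac{2}{\cos\alpha}\,x_+^{1/2},\qquad \zeta(V^\delta)=-\frac{2+\delta}{\sin\alpha}\,x_+^\mu .$$
Its opening is
$$v^\delta=\sqrt x\,\big((2+\delta)(1-\cos(\varepsilon\ln x))-\delta\big).$$
Let $W$ minimize $\|W\|$ in $\mathcal H$ under the constraint $v^\delta+W_3\ge0$ on $(0,1)$. Then $U=U^\delta+W$ solves (2.4) in $D_1^+$. If $\psi$ is taken from Lemma 4.1 with $T=\theta=0$, then $\delta\psi e_3$ satisfies the constraint. Therefore
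$$\|W\|\le C\delta|\ln\delta|^{-1/2}=o(\delta).$$

The pressure of $U$ is produced by $W$ alone. By (3.8), $\int_0^2q\,ds=o(\delta)$. Likewise, on $\overline{D_{1/3}}$ the functions $a$ and $b$ differ by $o(\delta)$ from the constants $2/\cos\alpha$ and $-(2+\delta)/\sin\alpha$. Thus
$$A_2=2+o(\delta),\qquad d_2=\delta+o(\delta),\qquad m_2=o(\delta),$$
and (4.8) holds with $T=2$ for small $\delta$.

Lemma 2.2 converts $U$ into a local solution $u$ of type (ii). Dilate $u$ so that its disc contains $\overline\Omega$ and the crack is open at the point where it meets $\partial\Omega$. Near $\partial\Omega$ the problem is then linear, and $u$ is smooth up to the line $y=0$ from each side. Its traction $g$ on $\partial\Omega$ is bounded, and Green's formula shows that $g$ is a load and $u$ solves (1.1). $\boxtimes$

## 5. Concluding remarks.

### 5.1. Locking of the intensity factors.

For $w_2w_3\neq0$ and $\lambda=\frac12$, the numbers $A$, $\operatorname{Re}B$ and $\operatorname{Im}B$ play the role of the three stress intensity factors. Non-penetration confines them to the cone $A\ge|B|$. By Theorem 4.5, they stay on the boundary of this cone for an open set of loads, so that at most two of them are independent there.

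### 5.2. Perturbation of isotropic materials.

By Lemma 2.1, an isotropic pair with $\beta\ne0$ can be made to satisfy $w_2w_3\ne0$ by an arbitrarily small change of the moduli. Before the change every tip is closed. After it, no solution with unbounded traction has a closed tip. For real materials the ratio $e^{-2\pi/\varepsilon}$ is extremely small, so the cascade should be understood as a property of the continuum model.

### 5.3. Cases not covered.

We do not determine the number of contact zones in case (iii) of Theorem 4.4, or when $\lambda\ge\frac32$ and $A=|B|$ in (3.9). In these cases Theorem 3.5 still gives the main term of the opening. Friction, curved interfaces and three-dimensional crack fronts require other arguments, since Lemma 3.1 is not available for them.
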